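\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A sharp universal Lipschitz bound for the eigenvalues of Aharonov--Bohm operators with a varying pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet eigenvalues $\lambda_j^a$ of an Aharonov--Bohm operator with pole $a$ in a bounded planar domain. If the domain is simply connected, we prove that the wavelength $2\pi/\sqrt{\lambda_j^a}$ is a $1$-Lipschitz function of $a$ up to the boundary, for every index and every circulation $\alpha\in(0,1)$. The constant $1$ is optimal. Neither simplicity of the eigenvalue nor regularity of the boundary is needed. For each fixed circulation, we show that the best constant as the pole approaches the boundary is $4\alpha(1-\alpha)$. On arbitrary bounded open sets, the Lipschitz bound survives only for $\alpha=1/2$, and the optimal uniform H\"older exponent is $2\min\{\alpha,1-\alpha\}$.
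\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2=\C$ be a bounded open set and let $\alpha\in(0,1)$. The Aharonov--Bohm potential with pole $a\in\R^2$ and circulation $\alpha$ is
\[
A_a(x)=\alpha\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2}.
\]
Let $\lambda_1^a\le\lambda_2^a\le\dots$ be the eigenvalues of the Friedrichs extension of $(i\nabla+A_a)^2$ from $C_c^\infty(\Omega\setminus\{a\})$, and let $\lambda_j$ be those of the Dirichlet Laplacian. If $\Omega$ is simply connected and $a\notin\Omega$, the potential can be gauged away, so that $\lambda_j^a=\lambda_j$.

The maps $a\mapsto\lambda_j^a$ have attracted attention because of their link with spectral minimal partitions \cite{NT}. Bonnaillie-No\"el, Noris, Nys and Terracini \cite[Theorem 1.1]{BNNT} proved that, for simply connected $\Omega$, they are continuous in $\Omega$ and tend to $\lambda_j$ at the boundary. L\'ena \cite{Lena} independently obtained continuity for several poles. Our purpose is to give the theorem of \cite{BNNT} a sharp quantitative form. This is best expressed through the wavelengths, and we set
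\[
\ell_j^a=\frac{2\pi}{\sqrt{\lambda_j^a}},\qquad \ell_j=\frac{2\pi}{\sqrt{\lambda_j}},\qquad \mu=4\alpha(1-\alpha)\in(0,1],\qquad d(a)=\operatorname{dist}(a,\partial\Omega).
\]
At every $a\in\Omega$ the eigenvalues have one-sided derivatives in all unit directions (Proposition \ref{prop:hadamard}). We write $|\nabla\lambda_j^a|$ for the supremum of their moduli, and similarly $|\nabla\ell_j^a|$.

Our main result says that no wavelength can move faster than the pole.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded simply connected domain. For all $\alpha\in(0,1)$, $j\ge1$ and $a,b\in\R^2$,
\begin{equation}\label{eq:main}
|\ell_j^a-\ell_j^b|\le\frac{2\mu}{1+\mu}\,|a-b|\le|a-b|.
\end{equation}
The constant $1$ is optimal: if $\alpha=1/2$ and $a$ is the center of a disk, then $|\nabla\ell_1^a|=1$.
\end{theorem}

Taking $b\in\partial\Omega$ gives a universal rate of convergence at the boundary.

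\begin{corollary}
Under the same assumptions, $\big|(\lambda_j^a)^{-1/2}-\lambda_j^{-1/2}\big|\le d(a)/(2\pi)$ for all $a\in\Omega$.
\end{corollary}

The quantitative results that followed \cite{BNNT} are asymptotic: they fix the domain, the index and the limit position of the pole. At interior points, Abatangelo and Felli found the leading term of the variation of a simple eigenvalue for $\alpha=1/2$ \cite{AF1,AF2}. Other circulations are treated in \cite{AFNN2}, double eigenvalues in \cite{AN,AF3}, and colliding poles in \cite{FNOS,FNS}. For $\alpha=1/2$, rates at smooth or conical boundary points are obtained in \cite{NNT}, and sharp asymptotics at smooth ones in \cite{AFNN1}. Local Lipschitz continuity inside $\Omega$ is implicit in the change of variables used in \cite{BNNT,Lena}, but with a constant that degenerates at the boundary. To our knowledge, no modulus of continuity uniform in the domain, the index and the pole was available.

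Near the boundary we can identify the best constant for each circulation.

\begin{theorem}\label{thm:boundary}
There are $c,C>0$, depending only on $\alpha$, with the following property. If $\Omega$ is a bounded simply connected domain, $a\in\Omega$ and $d(a)\sqrt{\lambda_j^a}\le c$, then
\begin{equation}\label{eq:bgrad}
|\nabla\ell_j^a|\le\mu+C\,\Big|\log\Big(d(a)\sqrt{\lambda_j^a}\Big)\Big|^{-1/2}.
\end{equation}
Consequently
\begin{equation}\label{eq:blim}
\limsup_{a\in\Omega,\ d(a)\to0}\frac{|\ell_j^a-\ell_j|}{d(a)}\le4\alpha(1-\alpha).
\end{equation}
For every $\alpha$, equality holds in \eqref{eq:blim} when $j=1$ and $\Omega$ is a disk slit along a radius.
\end{theorem}

Thus the Lipschitz exponent in \eqref{eq:main} is optimal for every $\alpha$, and the best global constant $L(\alpha)$ for a fixed circulation satisfies $\mu\le L(\alpha)\le2\mu/(1+\mu)$. We expect that $L(\alpha)=\mu$, but we prove this equality only for $\alpha=1/2$.

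Next we remove the topological assumption.

\begin{theorem}\label{thm:holder}
Let $\nu=\min\{\alpha,1-\alpha\}$.
\begin{itemize}
\item[(i)] There is an absolute constant $C$ such that, for every bounded open set $\Omega$, all $j\geq 1$ and all $a,b\in\R^2$,
\[
\big|(\ell_j^a)^{2\nu}-(\ell_j^b)^{2\nu}\big|\le C|a-b|^{2\nu}.
\]
\item[(ii)] If $\alpha=1/2$, this holds with $C=1$.
\item[(iii)] If $\alpha\ne1/2$, the exponent $2\nu<1$ is optimal. More precisely, for every small $h>0$ one can remove a small closed disk from the unit disk and choose poles with $|a-b|=h$ so that $|\ell_1^a-\ell_1^b|\ge c_\alpha h^{2\nu}$, where $c_\alpha>0$.
\end{itemize}
\end{theorem}

In terms of eigenvalues, \eqref{eq:main} gives $|\nabla\lambda_j^a|\le(\lambda_j^a)^{3/2}/\pi$. When the pole is many wavelengths away from the boundary, the power $3/2$ drops to $1$.

\begin{theorem}\label{thm:interior}
Let $\Omega$ be a bounded open set and $a\in\Omega$. If $d(a)>(\lambda_j^a)^{-1/2}$, then
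\[
|\nabla\lambda_j^a|\le\frac{\lambda_j^a}{d(a)-(\lambda_j^a)^{-1/2}}.
\]
If $\alpha=1/2$, then $|\nabla\lambda_j^a|\le\lambda_j^a/d(a)$ for all $a\in\Omega$, with equality at the center of a disk for infinitely many $j$.
\end{theorem}

The derivative of an eigenvalue is proportional to the product of the two leading coefficients of an eigenfunction at the pole. We therefore need to bound this product by the $L^2$-norm, in the spirit of Chiti's reverse H\"older inequality \cite{Chiti}. Our tool is Carleman's method \cite{Carleman} of differential inequalities for $L^2$-norms on circles. For $\alpha\neq1/2$ the inequality we need fails on small circles. There we use the Bessel expansion instead, which leads to a minimization problem in two variables. The key point is that the function to be minimized has no critical point, so that its infimum is given by an explicit low-frequency limit.

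Section \ref{sec:prel} contains the Bessel expansion and Carleman's inequality. In Section \ref{sec:der} we differentiate the eigenvalues and obtain Theorem \ref{thm:interior}. Theorems \ref{thm:holder}, \ref{thm:main} and \ref{thm:boundary} are proved in Sections \ref{sec:open}, \ref{sec:lip} and \ref{sec:bdry}, respectively.

\section{Preliminaries}\label{sec:prel}

Let $q_a(u)=\int_\Omega|(i\nabla+A_a)u|^2$. By the Hardy inequality of Laptev and Weidl \cite{LW},
\begin{equation}\label{eq:hardy}
\nu^2\int_\Omega\frac{|u|^2}{|x-a|^2}\le q_a(u),
\end{equation}
the form domain is $H^1_{A_a}(\Omega)=\{u\in H^1_0(\Omega):u/|x-a|\in L^2\}$, and $\|\nabla u\|_{L^2}^2\le C_\alpha q_a(u)$. Functions are extended by zero outside $\Omega$. Unless otherwise stated, the polar coordinates $(r,\theta)$ and the disks $D_r$ are centered at the pole.

The map $u\mapsto e^{i\theta}\bar u$ exchanges the circulations $\alpha$ and $1-\alpha$. From now on we therefore assume
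\[
\alpha=\nu=\tfrac12-\eps,\qquad 0\le\eps<\tfrac12,\qquad\text{so that }\ \mu=1-4\eps^2.
\]
The upper bounds to be proved are invariant under translations and dilations. We call an eigenfunction $u$ \emph{normalized} if the pole is $0\in\Omega$, the eigenvalue is $1$ and $\|u\|_{L^2}=1$. We then write $d=d(0)$.

For $n\in\Z$ let $s_n=|n-\alpha|$, so that $s_0=\frac12-\eps$, $s_1=\frac12+\eps$, and $s_n>1$ otherwise. Set
\[
y_n(r)=2^{s_n}\Gamma(1+s_n)\sqrt r\,J_{s_n}(r)=r^{s_n+1/2}\Lambda_n(r),\qquad V_n(r)=\frac{s_n^2-1/4}{r^2}.
\]
Then $y_n''+y_n=V_ny_n$, and differentiation shows that
\begin{equation}\label{eq:lommel}
\int_0^ry_n^2=\frac r2\big(y_n'^2+(1-V_n)y_n^2\big)-\frac12y_ny_n'.
\end{equation}
For $0<r\le1$, the alternating series of $\Lambda_n$ gives $0\le-\Lambda_n'\le r/2$ and
\begin{equation}\label{eq:small}
1-\frac{r^2}4\le\Lambda_n\le1,\qquad 0\le s_n+\frac12-\frac{ry_n'}{y_n}\le\frac23r^2.
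\end{equation}
By separation of variables, a normalized eigenfunction has the form
\begin{equation}\label{eq:exp}
u=r^{-1/2}\sum_{n\in\Z}\beta_ny_n(r)e^{in\theta}\qquad\text{in }D_d.
\end{equation}
Rescaling, we see that every eigenfunction equals $\beta_0r^\alpha+\beta_1r^{1-\alpha}e^{i\theta}+O(r^{1+\alpha})$ near an interior pole. This defines $\beta_0,\beta_1$ for any eigenvalue.

To a function $u$ we associate
\[
U(r)=\sqrt r\,u(r,\cdot)\in L^2(0,2\pi),\qquad Y(r)=\|U(r)\|,
\]
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,2\pi)$. Thus $\int_0^\infty Y^2=\int_\Omega|u|^2$. For \eqref{eq:exp} we have
\begin{equation}\label{eq:Y}
Y^2=\sum_nw_ny_n^2\quad\text{on }(0,d),\qquad w_n=2\pi|\beta_n|^2.
\end{equation}
The next lemma is a magnetic version of Carleman's inequality.

\begin{lemma}\label{lem:carleman}
Suppose that $\psi(|x|)u\in H^1_0(\Omega)$ for all $\psi\in C_c^\infty(0,\infty)$, and that $(i\nabla+A_0)^2u=f$ in $\Omega\setminus\{0\}$ with $f\in L^2(\Omega)$. Let $F(r)=\sqrt rf(r,\cdot)$. Then $Y^2\in W^{2,1}_{\rm loc}(0,\infty)$ and, almost everywhere,
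\begin{align}
\tfrac12(Y^2)''&\ge\|U'\|^2+V_0Y^2-\|F\|Y,\label{eq:c1}\\
Y''&\ge V_0Y-\|F\|\qquad\text{where }Y>0.\label{eq:c2}
\end{align}
If $\Omega$ is simply connected and contains $0$, then $V_0$ can be replaced by $0$ for $r>d(0)$.
\end{lemma}

\begin{proof}
Test the equation with $\psi(|x|)u$, $\psi$ real, and use $\sqrt r\,\partial_ru=U'-U/(2r)$. The real part gives, in the sense of distributions,
\[
\tfrac12(Y^2)''=\|U'\|^2+\frac{\|(\partial_\theta-i\alpha)U\|^2-Y^2/4}{r^2}-\Re\langle F,U\rangle.
\]
The right-hand side is locally integrable. Fourier expansion gives $\|(\partial_\theta-i\alpha)U\|\ge\alpha Y$, hence \eqref{eq:c1}. Since $|Y'|\le\|U'\|$, \eqref{eq:c2} follows.

If $\Omega$ is simply connected, every circle of radius $r>d(0)$ meets its complement. For $\phi\in C_c^\infty(\Omega)$, the function $e^{-i\alpha\theta}\phi(r,\theta)$ then vanishes at both ends of an interval of length $2\pi$. Wirtinger's inequality yields $\|(\partial_\theta-i\alpha)\phi(r,\cdot)\|\ge\frac12\|\phi(r,\cdot)\|$. By density, the same holds for $u$ and almost every $r>d(0)$.
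\end{proof}

Note that $V_0=0$ when $\alpha=1/2$. To exploit the inequality $Y''+Y\ge0$, we introduce for $p\in\R$
\[
\eta(p)=\frac\pi2+\arctan p,\qquad E(p)=\frac{(1+p^2)\eta(p)+p}2.
\]
If $p=\cot\xi$ with $0<\xi<\pi$, then $\eta=\pi-\xi$ and $E(p)\sin^2\xi=\int_\xi^\pi\sin^2s\,ds$. In particular $E>0$. Moreover $E'=1-\eta\cot\eta>0$ and $(1+p^2)E'=1+2pE$. Where $Y>0$ we define
\[
T[Y](r)=\int_0^rY^2+Y(r)^2E\Big(\frac{Y'(r)}{Y(r)}\Big).
\]
The last identity for $E$ gives
\begin{equation}\label{eq:Tprime}
T[Y]'=E'(Y'/Y)\,Y\,(Y''+Y).
\end{equation}

\begin{lemma}\label{lem:sturm}
Let $Y\ge0$ and $Y^2\in W^{2,1}_{\rm loc}(0,\infty)$. Suppose that $Y''+Y\ge0$ on $\{r>\rho:Y(r)>0\}$, and that $Y(\rho)=M\sin\xi$, $Y'(\rho)=M\cos\xi$ with $M>0$ and $0<\xi<\pi$. Then, for $0\le s<\pi-\xi$,
\[
Y(\rho+s)\ge M\sin(\xi+s),\qquad\frac{Y'}Y(\rho+s)\ge\cot(\xi+s).
\]
In particular $\int_0^\infty Y^2\ge T[Y](\rho)$.
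\end{lemma}

\begin{proof}
As long as $Y>0$, the function $Y'(\rho+s)\sin(\xi+s)-Y(\rho+s)\cos(\xi+s)$ is nondecreasing, and it vanishes at $s=0$. Hence $Y(\rho+s)/\sin(\xi+s)$ is nondecreasing, and $Y$ cannot vanish before $s=\pi-\xi$.
\end{proof}

\section{Derivatives of the eigenvalues with respect to the pole}\label{sec:der}

We first establish a Hadamard formula, valid for any circulation and multiplicity, and then deduce Theorem \ref{thm:interior}. The change of variables comes from \cite{BNNT,Lena}. For $\alpha=1/2$, closely related computations appear in \cite{AF2,AN}, and an analogue for branched coverings is in \cite{HKK}.

\begin{proposition}\label{prop:hadamard}
Let $a\in\Omega$, let $\e\in\C$ with $|\e|=1$, and let $\lambda$ be an eigenvalue for the pole $a$. The eigenvalues near $\lambda$ for the pole $a+t\e$ can be labeled so as to be analytic near $t=0$. Their derivatives at $0$ are the eigenvalues of the Hermitian form
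\[
u\mapsto2\pi\mu\,\Re\big(\e\,\overline{\beta_0}\,\beta_1\big)
\]
on the eigenspace of $\lambda$, endowed with the $L^2$ scalar product.
\end{proposition}

\begin{proof}
Take $a=0$. Let $X=\chi\e$, where $\chi\in C_c^\infty(\Omega)$ is real and equals $1$ near $0$. For small $t$, the map $\Phi_t=\mathrm{id}+tX$ is a diffeomorphism of $\Omega$, and
\[
\phi_t(x)=\arg\frac{\Phi_t(x)-t\e}x=\arg\Big(1-\frac{t(1-\chi(x))\e}x\Big)
\]
is smooth and single valued. The map $\tilde u\mapsto u=e^{-i\alpha\phi_t}\,\tilde u\circ\Phi_t$ is an isomorphism of $H^1_{A_{t\e}}(\Omega)$ onto $H^1_{A_0}(\Omega)$. In terms of the locally defined function $v=e^{-i\alpha\theta}u$,
\[
q_{t\e}(\tilde u)=\int_\Omega|(\Phi_t')^{-T}\nabla v|^2\det\Phi_t',\qquad\int_\Omega|\tilde u|^2=\int_\Omega|v|^2\det\Phi_t'.
\]
Both forms are analytic in $t$ on a fixed space. By analytic perturbation theory \cite[Chapter VII]{Kato}, the eigenvalues form analytic branches. Their derivatives are the eigenvalues of the restriction to the eigenspace of
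\[
\int_\Omega\sum_{k,l}S_{kl}\,\partial_kX_l,\qquad S_{kl}=(|\nabla v|^2-\lambda|v|^2)\delta_{kl}-2\Re(\partial_kv\,\overline{\partial_lv}).
\]
Since $-\Delta v=\lambda v$, the tensor $S$ is divergence free away from $0$. Put $z=x_1+ix_2$ and $N=z/r$. For small $r$, the last integral equals
\[
-\int_{\partial D_r}S(\e,N)\,ds=\int_{\partial D_r}\Big(4\Re(\e N\,v_z\overline{v_{\bar z}})+\lambda|v|^2\Re(\e\bar N)\Big)\,ds.
\]
The expansion \eqref{eq:exp} gives $v_z=(1-\alpha)\beta_1z^{-\alpha}+O(r^{1-\alpha})$ and $\overline{v_{\bar z}}=\alpha\overline{\beta_0}z^{\alpha-1}+O(r^\alpha)$. As $r\to0$ we obtain $8\pi\alpha(1-\alpha)\Re(\e\overline{\beta_0}\beta_1)$.
\end{proof}

In particular, if $0\in\Omega$ and $\lambda_j^0=1$, then
\begin{equation}\label{eq:slope}
|\nabla\ell_j^0|=\pi|\nabla\lambda_j^0|\le2\pi^2\mu\,\max|\beta_0\beta_1|,
\end{equation}
the maximum being taken over normalized eigenfunctions. When estimating it, we always assume that $\beta_0\beta_1\neq0$.

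\begin{proof}[Proof of Theorem \ref{thm:interior}]
Let $u$ be normalized and $d>1$. For $n=0,1$ put $\tilde y_n=y_n'+(s_n-\frac12)y_n/r$. Then $\tilde y_n'=-y_n+(s_n-\frac12)\tilde y_n/r$. Since $s_0+s_1=1$, the function $y_0y_1+\tilde y_0\tilde y_1$ is constant, and its limit at $0$ is $\mu$. By \eqref{eq:lommel}, with all functions evaluated at $d$,
\[
\int_0^dy_n^2=\frac d2(y_n^2+\tilde y_n^2)-s_ny_n\tilde y_n\ge\frac{d-1}2(y_n^2+\tilde y_n^2).
\]
By \eqref{eq:Y} and the Cauchy--Schwarz inequality, $1\ge2\pi\mu(d-1)|\beta_0\beta_1|$. The first assertion follows from \eqref{eq:slope}.

Now let $\alpha=1/2$ and let $d$ be arbitrary. The quantity $y_n'^2+(1-V_n)y_n^2$ equals $1$ for $n=0,1$, because $y_0=y_1=\sin r$. For the other $n$ it is nonnegative, since it vanishes at $0$ and has derivative $-V_n'y_n^2\ge0$. We use Lemmas \ref{lem:carleman} and \ref{lem:sturm}, the bound $E(p)\ge p/2$, and \eqref{eq:lommel}. For $r<d$ with $\sin r\ne0$, they give
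\[
1\ge T[Y](r)\ge\int_0^rY^2+\frac12YY'\ge\frac r2(w_0+w_1)\ge2\pi r|\beta_0\beta_1|.
\]
Hence $|\nabla\lambda_j^0|\le1/d$.

Finally, in the disk of radius $m\pi$, $m=1,2,\dots$, the function $r^{-1/2}\sin r\,(\beta_0+\beta_1e^{i\theta})$ is an eigenfunction with eigenvalue $1$ and squared norm $m\pi^2(|\beta_0|^2+|\beta_1|^2)$. The extreme eigenvalues of the form in Proposition \ref{prop:hadamard} are thus $\pm1/(m\pi)$. Equality therefore holds for the least $j$ with $\lambda_j^0=1$.
\end{proof}

For $m=1$ this index is $j=1$, and $|\nabla\ell_1^0|=1$. This proves the optimality statement in Theorem \ref{thm:main}.

\section{Modulus of continuity in arbitrary open sets}\label{sec:open}

This section is devoted to Theorem \ref{thm:holder}. As in \cite{BNNT}, we cut off eigenfunctions near the pole and change the gauge. Uniformity comes from the following decay estimate, in which the pole need not belong to $\Omega$.

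\begin{lemma}\label{lem:decay}
Let the pole be $0$, and let $u$ be a linear combination of eigenfunctions with eigenvalues at most $1$, with $\|u\|_{L^2}=1$. Then $m(r):=\|u(r,\cdot)\|\le4r^\alpha$ for $0<r\le1$.
\end{lemma}

\begin{proof}
We have $q_0(u)\le1$, and $f=(i\nabla+A_0)^2u$ satisfies $\|f\|_{L^2}\le1$. Since $|(m^2)'|\le2\int_0^{2\pi}|u||\partial_ru|\,d\theta$, we get $m(1)^2\le2$. By \eqref{eq:hardy}, both $(m^2)'$ and $m^2/r$ are integrable, so $m(0^+)=0$. Where $m>0$, \eqref{eq:c2} reads
\[
m''+\frac{m'}r-\frac{\alpha^2m}{r^2}\ge-\frac{\|F\|}{\sqrt r}.
\]
The function
\[
\bar m(r)=r^\alpha\Big(2+\int_r^1s^{-1-2\alpha}\int_0^st^{1/2+\alpha}\|F(t)\|\,dt\,ds\Big)
\]
solves the corresponding equation. The inner integral is at most $s^{1+\alpha}$, so $\bar m\le4r^\alpha$. On a component of $\{m>\bar m\}\cap(0,1)$, the difference $m-\bar m$ would be positive and convex in $\log r$, and would tend to $0$ at both ends. This is impossible, so $m\le\bar m$.
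\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
{\bf Step 1:} proof of (i). We may assume that $a=0$ and $1=\lambda_j^0\le\lambda_j^b$. Let $h=|b|\le h_0$, where $h_0<1/3$ is a small absolute constant. Choose $0\le\chi\le1$ vanishing on $D_{2h}$, equal to $1$ outside $D_{3h}$, with $|\nabla\chi|\le1/h$. Let $u$ have norm $1$ in the span of the first $j$ eigenfunctions, and let $f$ be as above. Lemma \ref{lem:decay} gives
\[
q_0(\chi u)=\Re\int\chi^2f\bar u+\int|\nabla\chi|^2|u|^2\le1+Ch^{2\alpha},\qquad\int|\chi u|^2\ge1-Ch^{2+2\alpha}.
\]
The function $\phi=\arg((x-b)/x)$ is single valued for $|x|>h$, and $q_b(e^{i\alpha\phi}\chi u)=q_0(\chi u)$. By the min-max principle, $\lambda_j^b\le1+Ch^{2\alpha}$, whence $1-(\lambda_j^b)^{-\alpha}\le Ch^{2\alpha}$. For $h>h_0$ the last inequality holds with $C=1/h_0$. All constants are absolute.

{\bf Step 2:} proof of (ii). Let $\alpha=1/2$ and let $u$ be normalized. As $\rho\to0$, we have $Y(\rho)^2\sim(w_0+w_1)\rho^2$ and $Y'(\rho)/Y(\rho)\sim1/\rho$. Also $E(p)\sim\pi p^2/2$ as $p\to+\infty$. Lemmas \ref{lem:carleman} and \ref{lem:sturm} give
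\[
1\ge\lim_{\rho\to0}T[Y](\rho)=\frac\pi2(w_0+w_1)\ge2\pi^2|\beta_0\beta_1|.
\]
By \eqref{eq:slope}, $|\nabla\ell_j^a|\le1$ for all $a\in\Omega$.

Suppose first that $\Omega$ is a finite union of disks, so that any segment meets $\partial\Omega$ in finitely many points. The function $a\mapsto\ell_j^a$ is continuous by (i), and it is locally constant outside $\overline\Omega$ by gauge invariance. Hence it is $1$-Lipschitz on $\R^2$. A general $\Omega$ is an increasing union of such sets $\Omega_k$. By density of $C_c^\infty(\Omega\setminus\{a\})$ and the min-max principle, $\lambda_j^a(\Omega_k)\to\lambda_j^a(\Omega)$ for each $a$. This proves (ii).

{\bf Step 3:} proof of (iii). Let $\alpha<1/2$. The first eigenvalue $\lambda_*$ of the unit disk $D_1$ with pole $0$ is simple, and its unit eigenfunction $\varphi$ is a multiple of $J_\alpha(\sqrt{\lambda_*}\,r)$. Take $a=0$, $b=(h,0)$ and $\Omega=D_1\setminus K$, where $K=\{|x-b|\le\kappa h\}$ and $0<\kappa\le1/2$. The constants below depend only on $\alpha$.

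Consider the ground state of the disk $\{|x-b|<1-h\}$ with pole $b$. Cutting it off at the scale $\kappa h$, as in Step 1, we find
\[
\lambda_1^b\le\lambda_*+Ch+C(\kappa h)^{2\alpha}.
\]
Next, write a unit ground state of $\Omega$ with pole $0$ as $t\varphi+v$, with $v\perp\varphi$ in $L^2(D_1)$. The spectral gap of $D_1$ gives
\[
\lambda_1^0-\lambda_*=q_0(v)-\lambda_*\|v\|_{L^2}^2\ge c\,q_0(v),
\]
the integrals being over $D_1$. If $|t|\ge1/2$, then $|v|=|t\varphi|\ge ch^\alpha$ on $K$. The scaled Sobolev inequality in $D_{2h}$ and \eqref{eq:hardy} yield
\[
ch^{2\alpha}(\kappa h)^\alpha\le\|v\|_{L^{4/\alpha}(D_{2h})}^2\le Ch^\alpha\int_{D_{2h}}\big(|\nabla v|^2+h^{-2}|v|^2\big)\le Ch^\alpha q_0(v).
\]
If $|t|<1/2$, then $q_0(v)\ge3\lambda_*/4$. In both cases
\[
\lambda_1^0-\lambda_1^b\ge(c\kappa^\alpha-C\kappa^{2\alpha})h^{2\alpha}-Ch.
\]
Fix $\kappa$ so small that the bracket is positive. Since $2\alpha<1$ and both eigenvalues stay bounded as $h\to0$, (iii) follows.
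\end{proof}

\section{Lipschitz continuity up to the boundary of a simply connected domain}\label{sec:lip}

We now turn to \eqref{eq:main}. The case $\alpha=1/2$ is Theorem \ref{thm:holder}(ii), so we assume $\eps>0$.

Let $r_0$ and $r_1$ be the first positive zeros of $y_0$ and $y_1$. The positive zeros of $J_s$ increase with $s$ and interlace with those of $J_{s+1}$ \cite[\S\S15.22, 15.6]{Watson}. Hence $r_0<r_1$, $y_0<0$ on $(r_0,r_1]$, and $y_n>0$ on $(0,r_1)$ for $n\ne0$. Put $p_n=y_n'/y_n$. The Wronskian $y_my_n'-y_ny_m'$ vanishes at $0$ and has derivative $(V_n-V_m)y_my_n$. It follows that, on $(0,r_1)$,
\begin{equation}\label{eq:wronski}
p_n>p_1\quad(n\ne0,1),\qquad W:=y_0y_1'-y_1y_0'>0.
\end{equation}
Indeed, $W$ increases on $(0,r_0)$, decreases on $(r_0,r_1)$, and $W(r_1)=y_0(r_1)y_1'(r_1)>0$.

The core of the proof is an inequality for the two leading modes.

\begin{lemma}\label{lem:key}
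Let $Y_\tau=(e^\tau y_0^2+e^{-\tau}y_1^2)^{1/2}$. For all $\tau\in\R$ and $0<r\le r_0$,
\[
\mathcal T(r,\tau):=T[Y_\tau](r)\ge\pi(1-2\eps^2).
\]
\end{lemma}

\begin{proof}
The function $\mathcal T$ is smooth on $(0,r_0]\times\R$. For $r<r_0$ set
\[
\sigma=\frac{e^\tau y_0^2-e^{-\tau}y_1^2}{Y_\tau^2}\in(-1,1),\qquad\delta=\frac r2(p_1-p_0)>0,\qquad\gamma=1-\eps\sigma>\frac12,
\]
\[
p=\frac{Y_\tau'}{Y_\tau}=\frac{1+\sigma}2\,p_0+\frac{1-\sigma}2\,p_1,\qquad\eta=\eta(p).
\]
By \eqref{eq:small},
\begin{equation}\label{eq:rp}
0\le\gamma-rp\le\tfrac23r^2\qquad\text{for }r\le1.
\end{equation}

{\bf Step 1:} the limit $r\to0$. By \eqref{eq:rp}, $rp/\gamma\to1$ and $\eta\to\pi$, uniformly in $\tau$. Moreover $Y_\tau^2\sqrt{1-\sigma^2}=2y_0y_1=2r^2\Lambda_0\Lambda_1$. Hence, uniformly in $\tau$,
\[
\mathcal T\ge\frac\eta2\,Y_\tau^2p^2=(\pi+o(1))\frac{(1-\eps\sigma)^2}{\sqrt{1-\sigma^2}}\ge(\pi+o(1))(1-2\eps^2).
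\]
In the last step we used $\sqrt{1-\sigma^2}\le1-\sigma^2/2$ and the identity
\[
(1-\eps\sigma)^2-(1-2\eps^2)(1-\sigma^2/2)=\tfrac12(\sigma-2\eps)^2.
\]

{\bf Step 2:} reduction to a critical point. Suppose that the lemma fails. For $r$ bounded away from $0$, we have $\mathcal T\ge\int_0^rY_\tau^2\ge c\cosh\tau$. Together with Step 1, this shows that $\mathcal T$ attains its infimum on $(0,r_0]\times\R$. At $r=r_0$,
\[
Y_\tau(Y_\tau''+Y_\tau)=e^\tau y_0'^2+V_1Y_\tau^2>0,
\]
so $\partial_r\mathcal T>0$ there by \eqref{eq:Tprime}. The minimum is therefore a critical point with $0<r<r_0$.

{\bf Step 3:} there is no critical point. We have $V_0=(\eps^2-\eps)/r^2$ and $V_1=(\eps^2+\eps)/r^2$. Hence
\[
\frac{e^\tau y_0'^2+e^{-\tau}y_1'^2}{Y_\tau^2}=p^2+\frac{(1-\sigma^2)\delta^2}{r^2},\qquad
\frac{e^\tau V_0y_0^2+e^{-\tau}V_1y_1^2}{Y_\tau^2}=-\frac{\eps(\sigma-\eps)}{r^2}.
\]
The equations for $y_0,y_1$ and formula \eqref{eq:lommel} now give
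\begin{gather*}
Q:=r^2\,\frac{Y_\tau''+Y_\tau}{Y_\tau}=(1-\sigma^2)\delta^2-\eps(\sigma-\eps),\\
2r\,\mathcal T=Y_\tau^2\Big[r(r+\eta)(1+p^2)+(1-\sigma^2)\delta^2+\eps(\sigma-\eps)\Big].
\end{gather*}
We differentiate in $\tau$, using $\partial_\tau Y_\tau^2=\sigma Y_\tau^2$, $\partial_\tau\sigma=1-\sigma^2$ and $\partial_\tau p=-(1-\sigma^2)\delta/r$. This gives
\begin{equation}\label{eq:dtau}
\frac{2r\,\partial_\tau\mathcal T}{Y_\tau^2}=\sigma r(r+\eta)(1+p^2)-\sigma Q-2\delta(1-\sigma^2)\Big[(r+\eta)p+\frac12\Big(1-\frac\eps\delta\Big)\Big].
\end{equation}
At a critical point, $Q=0$ by \eqref{eq:Tprime}. Thus $\sigma>\eps>0$, $\gamma<1$, and
\[
2\delta(1-\sigma^2)\le(1-\sigma^2)\frac{\delta^2+\eps^2}\eps=\sigma\gamma.
\]
Since \eqref{eq:dtau} vanishes too, its square bracket is positive. Inserting the last inequality and dividing by $\sigma$, we obtain
\begin{equation}\label{eq:contra}
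(r+\eta)\big[r(1+p^2)-\gamma p\big]\le\frac\gamma2\Big(1-\frac\eps\delta\Big).
\end{equation}

If $r\ge1$, the left-hand side of \eqref{eq:contra} is at least $1+p^2-|p|\ge3/4$, whereas the right-hand side is less than $1/2$.

If $r<1$, then \eqref{eq:rp} gives $p\le1/r$ and
\[
r(1+p^2)-\gamma p=r-p(\gamma-rp)\ge r/3,
\]
so the left-hand side is at least $r^2/3$. On the other hand, $W=2r\delta\Lambda_0\Lambda_1$ and $W'=2\eps\Lambda_0\Lambda_1\le2\eps$ on $(0,1)$. Therefore $\eps/\delta\ge\Lambda_0\Lambda_1\ge1-r^2/2$, and the right-hand side is at most $r^2/4$.

In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be normalized. We claim that
\begin{equation}\label{eq:claim}
1\ge\pi(1-2\eps^2)\sqrt{w_0w_1}=\pi^2(1+\mu)|\beta_0\beta_1|.
\end{equation}
Put $Y_*^2=w_0y_0^2+w_1y_1^2$. By homogeneity and Lemma \ref{lem:key}, it is enough to prove that $1\ge T[Y_*](r)$ for some $r\in(0,r_0]$. Since $V_1>0$, the function $T[y_1]$ increases on $(0,r_1)$ by \eqref{eq:Tprime}. As $y_0(r_0)=0$, we deduce that
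\begin{equation}\label{eq:past}
w_0\int_0^{r_0}y_0^2+w_1T[y_1](r)\ge T[Y_*](r_0)\qquad\text{for }r_0\le r<r_1.
\end{equation}

Suppose that $d\ge r_1$. As $r\to r_1$ we have $T[y_1](r)\to\int_0^{r_1}y_1^2$, because $E$ is bounded on $(-\infty,0]$. By \eqref{eq:Y}, the limit of the left-hand side of \eqref{eq:past} is at most $1$, as required.

Suppose that $d<r_1$. Then $Y(d)>0$ and $Y$ is $C^1$ near $d$. Since $\Omega$ is simply connected, Lemmas \ref{lem:carleman} and \ref{lem:sturm} give
\[
1\ge T[Y](d)=\lim_{r\uparrow d}T[Y](r).
\]
Recall that $E$ is positive and increasing. If $d\le r_0$, then for $r<d$ and $n\neq0,1$ we have $Y_*'/Y_*\le p_1<p_n$ by \eqref{eq:wronski}. Hence $Y'/Y\ge Y_*'/Y_*$, so $T[Y](r)\ge T[Y_*](r)$, and $1\ge T[Y_*](d)$. If $d>r_0$, then for $r_0<r<d$ we have $y_ny_n'\ge p_1y_n^2$ for every $n$. For $n=0$ this is because the difference equals $-y_0W/y_1$. Hence $Y'/Y\ge p_1$, and $T[Y](r)$ is at least the left-hand side of \eqref{eq:past}. This proves \eqref{eq:claim}.

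By \eqref{eq:slope} and \eqref{eq:claim}, $|\nabla\ell_j^a|\le2\mu/(1+\mu)$ throughout $\Omega$. The function $a\mapsto\ell_j^a$ is continuous on $\R^2$ by Theorem \ref{thm:holder}(i), and it equals $\ell_j$ outside $\Omega$. To obtain \eqref{eq:main}, apply the mean value inequality on the segment $[a,b]$, omitting the part between its first and last points outside $\Omega$, if there are any. Optimality was shown at the end of Section \ref{sec:der}.
\end{proof}

\section{The optimal constant as the pole approaches the boundary}\label{sec:bdry}

It remains to prove Theorem \ref{thm:boundary}. Here $\Omega$ is simply connected, $a\in\Omega$, and constants depend only on $\alpha\in(0,1/2]$.

Let $\zeta$ map $\Omega$ conformally onto the unit disk, with $\zeta(a)=0$. Put $R=1/|\zeta'(a)|$ and $t=-\log|\zeta|$, and let $\omega$ be a smooth branch of $\arg(\zeta(x)/(x-a))$ in $\Omega$. The Schwarz lemma and Koebe's theorems \cite[Chapter 2]{Duren} give $d(a)\le R\le4d(a)$ and $r\le R|\zeta|/(1-|\zeta|)^2$. The latter means that
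\begin{equation}\label{eq:koebe}
2\sinh(t/2)\le\sqrt{R/r}.
\end{equation}
For $n=0,1$ define
\[
g_n=\frac{\sinh(s_nt)}{s_n}\,e^{in\theta}e^{i(n-\alpha)\omega},\qquad G_n(r)=\sqrt r\,g_n(r,\cdot).
\]
Since $\theta+\omega=\arg\zeta$, the function $e^{-i\alpha\theta}g_n$ is locally harmonic. Thus $(i\nabla+A_a)^2g_n=0$ in $\Omega\setminus\{a\}$. Away from $a$, the function $g_n$ is in $H^1$, because $\zeta'\in L^2(\Omega)$, and it tends to $0$ at $\partial\Omega$. So Lemma \ref{lem:carleman} applies to $g_n$, and to $g_0+g_1$, with $f=0$. By \eqref{eq:koebe}, $|g_n|\le C(R/r)^{1/2}$ for $r\ge R$ and $|g_n|\le C(R/r)^{1-\alpha}$ for $r\le R$. Hence
\begin{equation}\label{eq:gL2}
\int_{D_\rho}|g_n|^2\le CR\rho\qquad\text{for }\rho\ge R.
\end{equation}

\begin{lemma}\label{lem:green}
Let $u$ be an eigenfunction with eigenvalue $\lambda$, and set $B_n=R^{s_n}e^{-i(n-\alpha)\omega(a)}\beta_n$ for $n=0,1$. Then $|B_0B_1|=R|\beta_0\beta_1|$ and, for almost every $r>0$,
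\[
2\pi B_n=\langle U',G_n\rangle-\langle U,G_n'\rangle+\lambda\int_{D_r}u\,\overline{g_n}.
\]
In particular $2\pi B_n=\lambda\int_\Omega u\,\overline{g_n}$.
\end{lemma}

\begin{proof}
Test the equation for $u$ with $\psi(r)g_n$ and the equation for $g_n$ with $\psi(r)u$, where $\psi\in C_c^\infty(0,\infty)$ is real. Comparing the two identities, we find that the right-hand side has zero derivative in $r$. Near the pole,
\[
g_n=\frac1{2s_n}\Big(\frac Rr\Big)^{s_n}e^{in\theta}e^{i(n-\alpha)\omega(a)}+O(r^\alpha),
\]
and the radial derivative of the remainder is $O(r^{\alpha-1})$. By \eqref{eq:exp}, the right-hand side tends to $2\pi B_n$ as $r\to0$. The last formula follows by taking $r$ large.
\end{proof}

\begin{lemma}\label{lem:G}
The function $G=G_0+G_1$ satisfies
\[
\|G(r)\|\le\sqrt{4\pi R}\,\Big(1+\frac{CR}r\Big)\quad\text{for }r\ge R,\qquad\int_{2R}^\infty r\|G'\|^2\,dr\le CR.
\]
\end{lemma}

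\begin{proof}
Let $\tilde g_n$ and $\tilde G$ be the same functions for the circulation $1/2$. By \eqref{eq:c1}, $\|\tilde G\|^2$ is convex on $(0,\infty)$. It vanishes for large $r$ and tends to $4\pi R$ at $0$, so $\|\tilde G\|^2\le4\pi R$. For $r\ge R$ we have $t\le\sqrt{R/r}\le1$. There both $|g_0+g_1|$ and $|\tilde g_0+\tilde g_1|$ equal $t\,|1+e^{i(\theta+\omega)}|+O(t^3)$. This gives the first bound.

On $(R,\infty)$, Lemma \ref{lem:carleman} gives $\|G'\|^2\le\frac12(\|G\|^2)''$. Integrating against $r-R$, we get $\int_R^\infty(r-R)\|G'\|^2\,dr\le\frac12\|G(R)\|^2\le CR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
{\bf Step 1:} growth of the eigenfunction. Let $u$ be normalized, with $d$ small. By \eqref{eq:small} and \eqref{eq:Y}, $Y'(d)/Y(d)\ge1/(3d)\ge\cot(3d)$. For $d\le r\le1/2$, Lemma \ref{lem:sturm} applied at $d$ allows us to write
\[
Y(r)=M\sin\xi,\qquad Y'(r)=M\cos\xi,\qquad0<\xi\le r+2d<\pi/2.
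\]
The same lemma applied at $r$ gives $1\ge M^2\int_\xi^\pi\sin^2s\,ds\ge M^2(\pi-\xi)/2$. Therefore
\[
Y(r)\le Cr,\qquad0\le Y(r)Y'(r)\le\frac2\pi(1+Cr)(r+2d).
\]
By Lemma \ref{lem:carleman}, $\|U'\|^2\le(YY')'+Y^2$ on $(d,\infty)$. It follows that
\begin{equation}\label{eq:Uprime}
\int_{\sqrt d}^\rho\|U'\|^2\,dr\le\frac2\pi(1+C\rho)(\rho+2d)\qquad\text{for }\sqrt d\le\rho\le\tfrac12.
\end{equation}

{\bf Step 2:} proof of \eqref{eq:bgrad} and \eqref{eq:blim}. Since $2R\le8d\le\sqrt d$, Fubini's theorem and Lemma \ref{lem:G} give
\[
\int_{d^{1/3}}^{d^{1/4}}\Big(\frac1\rho\int_{\sqrt d}^\rho r^2\|G'\|^2\,dr\Big)\frac{d\rho}\rho\le\int_{\sqrt d}^\infty r\|G'\|^2\,dr\le CR.
\]
Choose $\rho\in[d^{1/3},d^{1/4}]$ for which the term in parentheses is at most $CR/|\log d|$. Multiplying $u$ and $\zeta$ by unimodular constants beforehand, we may assume that $B_0,B_1>0$. We add the two identities of Lemma \ref{lem:green} and average over $r\in(\sqrt d,\rho)$. By the Cauchy--Schwarz inequality, \eqref{eq:gL2}, \eqref{eq:Uprime} and Lemma \ref{lem:G},
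\begin{align*}
4\pi\sqrt{R|\beta_0\beta_1|}\le2\pi(B_0+B_1)&\le\frac1{\rho-\sqrt d}\int_{\sqrt d}^\rho\big(\|U'\|\,\|G\|+Y\|G'\|\big)\,dr+C\sqrt{R\rho}\\
&\le\sqrt{8R}\,\big(1+C|\log d|^{-1/2}\big).
\end{align*}
Thus $2\pi^2|\beta_0\beta_1|\le1+C|\log d|^{-1/2}$, and \eqref{eq:slope} gives \eqref{eq:bgrad}. For fixed $\Omega$ and $j$, the eigenvalue $\lambda_j^a$ is bounded in $a$. Applying \eqref{eq:bgrad} along the segment from $a$ to a nearest boundary point, we obtain \eqref{eq:blim}.

{\bf Step 3:} the slit disk. Let $\Omega=\{|z|<1\}\setminus(-1,0]$. In this step we write $z=re^{i\theta}$ with $|\theta|<\pi$. The first Dirichlet eigenvalue is $\pi^2$, with unit eigenfunction
\[
\varphi=\sqrt{2/\pi}\;r^{-1/2}\sin(\pi r)\cos(\theta/2).
\]
Let $a\to0$ along the positive real axis. By continuity, $\lambda_1^a\to\pi^2$, and $\lambda_1^a$ is simple for small $a$. The corresponding unit eigenfunctions $u^a$ are bounded in $H^1_0(\Omega)$. By \eqref{eq:hardy} and lower semicontinuity, any weak limit $u$ belongs to $H^1_{A_0}(\Omega)$ and satisfies $q_0(u)\le\pi^2$. After a choice of phases, we therefore have $u^a\to e^{i\alpha\theta}\varphi$ in $L^2(\Omega)$.

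The function $\Psi(z)=z^{-1/2}-z^{1/2}$ maps $\Omega$ conformally onto the right half-plane. We may thus take
\[
\zeta=\frac{\Psi(a)-\Psi}{\Psi(a)+\Psi},\qquad R=4a\,\frac{1-a}{1+a}.
\]
Locally uniformly in $\Omega$, we have $\zeta\to1$, $t/\sqrt R\to\Re\Psi$ and, for suitable branches, $\omega\to-\theta$. Hence $g_n/\sqrt R\to e^{i\alpha\theta}\Re\Psi$ locally uniformly, and also weakly in $L^2(\Omega)$ by \eqref{eq:gL2}. Lemma \ref{lem:green} gives
\[
\frac{2\pi|B_n|}{\sqrt R}\to\pi^2\int_\Omega\varphi\,\Re\Psi=\pi^3\sqrt{\frac2\pi}\int_0^1(1-r)\sin(\pi r)\,dr=\pi^2\sqrt{\frac2\pi}.
\]
So $|\beta_0\beta_1|\to\pi/2$. By Proposition \ref{prop:hadamard},
\[
|\nabla\ell_1^a|=2\pi^2\mu\,|\beta_0\beta_1|\,(\lambda_1^a)^{-3/2}\to\mu.
\]
Since $\lambda_1^{\bar a}=\lambda_1^a$, the gradient is parallel to the real axis. The derivative of $\ell_1^a$ along this axis is continuous and its modulus tends to $\mu$, so it has constant sign near $0$. As $d(a)=a$ for small $a$, we conclude that $|\ell_1^a-\ell_1|/d(a)\to\mu$.
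\end{proof}

\end{document}
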